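\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\tr}{\mathsf t}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Inverse Problems for Flows Past Cones at All Mach Numbers]
{Well-Posedness of Inverse Problems for Steady Supersonic Flows Past Lipschitz Cones at All Mach Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of recovering an axisymmetric Lipschitz cone, and the steady supersonic potential flow past it, from the pressure on its surface. Chen, Pu, and Zhang constructed global entropy solutions when $1<\gamma<3$ and the incoming Mach number is sufficiently large. We prove global existence, uniqueness near the conical flow, and Lipschitz dependence on the pressure for every $\gamma\ge1$, every Mach number greater than one, and every background pressure for which the conical flow is supersonic. The pressure may be discontinuous and need not be constant near the vertex. We also obtain the optimal rate of convergence at infinity, the corresponding results for the direct problem, and global solutions for slowly varying pressures of large total variation. We first fix both free boundaries by means of the stream function. In suitable variables, the linearized problem is then a telegraph system with a dissipative end. Finally, we combine its energy with a corrected Liu--Yang functional to obtain exponential contraction in $L^1$, from which the global BV bound follows.
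\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the design problem in which the pressure on an axisymmetric pointed body is prescribed, and the body is to be found together with the supersonic flow past it. Let $x$ be the coordinate along the axis and $y>0$ the distance from it. A steady potential flow with velocity $U=(u,v)$ and density $\rho$ satisfies
\begin{equation}\label{eq:flow}
(y\rho u)_x+(y\rho v)_y=0,\qquad v_x-u_y=0 .
\end{equation}
We choose units in which the incoming flow has $U_\infty=(1,0)$ and $\rho_\infty=1$. If $M_\infty$ is its Mach number, the pressure is $p=p_\infty\rho^\gamma$ with $p_\infty=(\gamma M_\infty^2)^{-1}$. The sound speed is $c=\sqrt{p'(\rho)}$, the Mach number is $M=|U|/c$, and the Bernoulli law reads
\begin{equation}\label{eq:bern}
\tfrac12|U|^2+\mathfrak h(\rho)=\tfrac12,\qquad \mathfrak h(\rho)=\int_1^\rho\frac{c^2(r)}r\,\dd r .
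\end{equation}
A state is supersonic exactly when $p$ is less than the sonic pressure
\[
p_{\rm s}=p_\infty\Big(\frac{2+(\gamma-1)M_\infty^2}{\gamma+1}\Big)^{\frac\gamma{\gamma-1}}
\qquad\big(p_{\rm s}=p_\infty e^{(M_\infty^2-1)/2}\ \text{ if }\gamma=1\big).
\]
Given $p^b(x)$, the \emph{inverse problem} asks for a generating curve $\Gamma=\{y=b(x)\}$ and a flow in $\Omega=\{x>0,\ y>b(x)\}$ such that
\begin{equation}\label{eq:bc}
v=b'u,\qquad p=p^b(x)\qquad\text{on }\Gamma .
\end{equation}
In the \emph{direct problem}, $b$ is given and $p^b$ is unknown.

\begin{definition}[Entropy solutions]\label{def:sol}
Let $b$ and $\chi$ be Lipschitz functions with $b(0)=\chi(0)=0$ and $0<b<\chi$ for $x>0$. Let $U\in L^\infty(\Omega)$ be locally of bounded variation in $\overline\Omega\setminus\{0\}$, with $U=U_\infty$ for $y>\chi(x)$. Then $(b,\chi,U)$ is an entropy solution if
\begin{itemize}
\item[(i)] \eqref{eq:flow}--\eqref{eq:bern} hold in $\Omega$ in the sense of distributions, and the trace of $U$ satisfies \eqref{eq:bc};
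\item[(ii)] at $\mathcal H^1$-almost every jump point, the density increases in the flow direction.
\end{itemize}
We call $\{b(x)<y<\chi(x)\}$ the \emph{shock layer}.
\end{definition}

Condition (ii) is the Lax condition, in a form that does not require $x$ to be a time-like variable. Our standing assumptions are:
\begin{itemize}
\item[\bf(A1)] $\gamma\ge1$ and $M_\infty>1$.
\item[\bf(A2)] $p_\infty<p_0<p_{\rm s}$.
\end{itemize}
By Proposition \ref{prop:back} below, there is then a unique self-similar solution with cone pressure $p_0$. We denote its cone by $y=b_0x$, its shock by $y=s_0x$, and its velocity in the layer by $\bar U(x/y)$, continued smoothly to a slightly larger sector. When the dependence on $p_0$ matters, we write $b_0(p_0)$, $s_0(p_0)$, and $\bar U_{p_0}$.

For functions on $(0,\infty)$ we use the scale-invariant norms
\[
[\phi]=\sup|\phi|+\sup_{x>0}\TV\{\phi;[x,2x]\},\qquad
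\|\phi\|_*=\sup_{x>0}\frac1x\int_0^x|\phi(t)|\,\dd t .
\]
An oriented Lipschitz arc in the layer is \emph{$\delta$-space-like} if the angle from $\bar U$ to its tangent lies in $[\theta_m+\delta,\pi-\theta_m-\delta]$, where $\theta_m=\arcsin(1/\bar M)$. We fix $\delta>0$ so small that the curves $y\bar\rho\bar v={\rm const}$ are $2\delta$-space-like, which is possible by Lemma \ref{lem:struct}. If $\bar u>\bar c$, we require the same of vertical segments. The distance of a solution from the background is measured by
\[
\mathcal D=\|b'-b_0\|_{L^\infty}+\|\chi'-s_0\|_{L^\infty}+\|U-\bar U\|_{L^\infty(\text{layer})}+\sup_\Sigma\TV\{U-\bar U;\Sigma\},
\]
where $\Sigma$ ranges over the $\delta$-space-like arcs and traces are taken from the downstream side.

\begin{main}[Existence, uniqueness, and stability]
Let {\rm(A1)--(A2)} hold. There are $\epsilon_0,\epsilon_1,C>0$ and $\alpha\in(1,\frac32)$, with $C\epsilon_0\le\epsilon_1$ and depending only on $(\gamma,M_\infty,p_0,\delta)$, such that the following holds whenever $[p^b-p_0]\le\epsilon_0$.
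\begin{itemize}
\item[(i)] \emph{Global existence.} The inverse problem has an entropy solution with
\begin{equation}\label{eq:main1}
\mathcal D+[b'-b_0]+[\chi'-s_0]\le C[p^b-p_0],\qquad \TV b'+\TV\chi'\le C\,\TV p^b .
\end{equation}
\item[(ii)] \emph{Uniqueness and stability.} It is the only entropy solution with $\mathcal D\le\epsilon_1$. The solutions for two such pressures satisfy
\begin{equation}\label{eq:main2}
\|b'-\tilde b'\|_*+\|\chi'-\tilde\chi'\|_*\le C\|p^b-\tilde p^b\|_* .
\end{equation}
\item[(iii)] \emph{Asymptotic behavior.} If $\TV p^b<\infty$ and $p_1=p^b(\infty)$, then almost everywhere in the layer
\begin{equation}\label{eq:main3}
\Big|U(x,y)-\bar U_{p_1}\Big(\frac xy\Big)\Big|+|b'(x)-b_0(p_1)|+|\chi'(x)-s_0(p_1)|
\le C\int_0^\infty\min\Big\{1,\frac tx\Big\}\,|\dd p^b(t)| .
\end{equation}
If $p^b=p_1$ for large $x$, there is $x_*\in\R$ such that
\begin{equation}\label{eq:main4}
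U(x,y)=\bar U_{p_1}\Big(\frac{x-x_*}y\Big)+O(x^{-\alpha})\qquad\text{as }x\to\infty .
\end{equation}
If in addition $p^b\le p_1$, with strict inequality on a set of positive measure, then $x_*>0$. Thus the rate $x^{-1}$ in \eqref{eq:main3} is optimal.
\end{itemize}
\end{main}

The same proof solves the direct problem.

\begin{theorem}\label{thm:direct}
Let {\rm(A1)--(A2)} hold, and let $b$ be given with $b(0)=0$ and $[b'-b_0]$ sufficiently small. Then the direct problem has an entropy solution, unique among those with small $\mathcal D$. Estimates \eqref{eq:main1}--\eqref{eq:main3} hold with the roles of $b'$ and $p^b$, and of their reference values, exchanged.
\end{theorem}

In particular, the correspondence between $p^b$ and $b'$ is locally bi-Lipschitz in $\|\cdot\|_*$. For existence, the pressure need not stay near one constant.

\begin{theorem}\label{thm:large}
Let {\rm(A1)} hold, and let $\mathcal K\subset(p_\infty,p_{\rm s})$ be a compact interval. There are $\epsilon_{\mathcal K},C>0$ with the following property. If $p^b$ takes values in $\mathcal K$, $p^b(0+)$ exists, and $\epsilon:=\sup_x\TV\{p^b;[x,2x]\}\le\epsilon_{\mathcal K}$, then the inverse problem has a global entropy solution with
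\[
|b'(x)-b_0(p^b(x))|+|\chi'(x)-s_0(p^b(x))|\le C\epsilon\qquad\text{for a.e. }x>0 .
\]
\end{theorem}

\begin{remark}
Range (A2) is the whole range in which a supersonic conical flow with an attached shock exists; see Lemma \ref{lem:cone}. We do not treat the full Euler system or large jumps of $p^b$, and uniqueness is asserted only for small $\mathcal D$.
\end{remark}

The self-similar flow past a straight cone is classical; see \cite{CF}. Global BV solutions of the direct problem were constructed by modified Glimm schemes. Lien--Liu \cite{LL} treated slender cones, Wang--Zhang \cite{WZ} treated potential flow with $1<\gamma<3$ and cone angles below a critical value, and Chen--Kuang--Zhang \cite{CKZ} treated $\gamma=1$. Global piecewise smooth solutions were obtained in \cite{CXY,CY,LWY}, and by Hu--Zhang \cite{HZ} for cones of large variation. In all these works the incoming flow has a large Mach number or a speed close to the limit speed.

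The closest earlier work is that of Chen--Pu--Zhang \cite{CPZ}, who solved the inverse problem for $1<\gamma<3$ and large $M_\infty$. They assume that $p^b$ is Lipschitz, constant near the vertex, and of small total variation. They also assume that $p_0$ lies below the value at which $\bar u=\bar c$ in the hypersonic limit, which is smaller than the sonic pressure. Their conclusions are existence and convergence to a conical flow, without a rate. For planar wedges, where there is no geometric source, $L^1$ well-posedness was proved in \cite{CL} for the direct problem and in \cite{CPZ2} for the inverse problem.

A large Mach number makes the shock layer thin, so that the waves generated by the source can be absorbed in a Glimm functional. At a general Mach number, the source couples the two families at order one. We deal with this in three steps.

First, we use $y$ and the stream function $\psi$ as independent variables. The cone is $\psi=0$ and the shock is $\psi=y^2/2$, so both become fixed. With the time variable $\tau=\log(y\bar\rho\bar v)+{\rm const}$, the linearized problem has an explicit dissipative structure for every supersonic background.

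Second, we compare two approximate solutions by the weighted $L^1$ functional of Bressan--Liu--Yang \cite{BLY}, in the averaged-matrix form of Hu--LeFloch \cite{HL}. Before doing so, we subtract from their difference a multiple of its primitive. This cancels the coupling between the families up to lower-order terms, which are controlled by the linear energy. The correction is related to the Volterra transformations used to stabilize smooth solutions in control theory \cite{CVKB}. For BV stabilization without a source, see \cite{CEGGP}.

Third, we apply the resulting contraction estimate to a solution and its translates in $\tau$. This gives the global BV bound, so the Glimm functional is needed only on bounded time intervals.

The paper is organized as follows. In \S\ref{sec:cone} we construct the conical flows, and in \S\ref{sec:strip} we pass to a fixed strip. Approximate solutions are built in \S\ref{sec:approx} and compared in \S\ref{sec:L1}. Their convergence and the uniqueness of the limit are proved in \S\ref{sec:conv}. The Main Theorem and Theorem \ref{thm:direct} are proved in \S\ref{sec:main}, and Theorem \ref{thm:large} in \S\ref{sec:large}. Throughout, $C$ and $\nu$ denote large and small positive constants that depend only on the background and $\delta$.

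\section{Self-Similar Solutions for Straight-Sided Cones}\label{sec:cone}

Let $\xi=x/y$, $m=u-\xi v$, and $\Delta=1+\xi^2-m^2/c^2$. For $U=U(\xi)$, system \eqref{eq:flow}--\eqref{eq:bern} becomes
\begin{equation}\label{eq:ode}
u'=-\frac v\Delta,\qquad v'=\frac{\xi v}\Delta .
\end{equation}
Consequently,
\begin{equation}\label{eq:ode2}
m'=-v-\frac{(1+\xi^2)v}\Delta,\qquad \rho'=\frac{\rho mv}{c^2\Delta},\qquad(\rho m)'=-2\rho v .
\end{equation}
On a shock $\xi=\xi_s$ facing $U_\infty$, the Rankine--Hugoniot conditions are
\begin{equation}\label{eq:RH}
\rho(u-\xi v)=1,\qquad u\xi+v=\xi .
\end{equation}
Together with \eqref{eq:bern}, they give for the state behind the shock
\begin{equation}\label{eq:polar}
u_s=\frac{\rho_s^{-1}+\xi_s^2}{1+\xi_s^2},\qquad v_s=\frac{\xi_s(1-\rho_s^{-1})}{1+\xi_s^2},\qquad 1+\xi_s^2=\frac{1-\rho_s^{-2}}{2\mathfrak h(\rho_s)} .
\end{equation}
The last expression is $\int_1^{\rho_s}r^{-3}\dd r\big/\int_1^{\rho_s}c^2r^{-1}\dd r$. It has a negative derivative and decreases from $M_\infty^2$ to $0$. Hence the compressive shocks are smoothly parametrized by $\xi_s\in(0,\xi_\infty)$, where $\xi_\infty=\sqrt{M_\infty^2-1}$.

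\begin{lemma}\label{lem:cone}
For each $\xi_s\in(0,\xi_\infty)$, the solution of \eqref{eq:ode} with data \eqref{eq:polar} exists up to a first zero $\xi_b>\xi_s$ of $m$. On $[\xi_s,\xi_b]$ we have $0<u<1$, $v>0$, $\Delta>0$, and $p$ is increasing. The cone slope $1/\xi_b$ and the cone pressure $p_c>p_\infty$ are smooth functions of $\xi_s$. Moreover, $p_c>p_{\rm s}$ for small $\xi_s$, and $(p_c,1/\xi_b)\to(p_\infty,0)$ as $\xi_s\to\xi_\infty$.
\end{lemma}

\begin{proof}
Since $c$ is nondecreasing in $\rho$, we have $\mathfrak h(\rho_s)\le c_s^2(\rho_s-1)$. Then \eqref{eq:polar} gives
\begin{equation}\label{eq:subs}
\frac{m_s^2}{c_s^2(1+\xi_s^2)}=\frac{2\mathfrak h(\rho_s)}{c_s^2(\rho_s^2-1)}\le\frac2{\rho_s+1},\qquad
\Delta_s\ge\frac{\rho_s-1}{\rho_s+1}\ge v_s>0 .
\end{equation}
As long as $m$, $v$, and $\Delta$ are positive, $v$ and $\rho$ increase, $|U|$ decreases, and $m'\le-v_s$. Therefore
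\[
\Delta\ge\Xi:=v_s+\xi^2-\xi_s^2 ,
\]
and the solution continues up to a simple zero of $m$. Smooth dependence follows, and $u=m+\xi v>0$.

As $\xi_s\to0$, $\rho_s$ has a limit greater than one and $|U_s|-m_s\to0$. By \eqref{eq:subs}, the flow is then subsonic already at the shock.

Finally, $v'/v\le\Xi'/(2\Xi)$, so that $v^2\le v_s\Xi\le v_s(1+\xi^2)$. At $\xi_b=u_b/v_b$ this yields $v_b^4\le v_s$. Also $0\le u_s-u_b\le v_b/\xi_s$ by \eqref{eq:ode}. As $\xi_s\to\xi_\infty$ we have $U_s\to U_\infty$, and hence $U(\xi_b)\to U_\infty$.
\end{proof}

\section{Reformulation in a Fixed Strip}\label{sec:strip}

Fix a conical flow $\bar U$ with $p_c=p_0<p_{\rm s}$. It is supersonic throughout the layer. For a solution of \eqref{eq:flow}, define $\varphi$ and $\psi$, vanishing at the vertex, by
\[
\dd\varphi=u\,\dd x+v\,\dd y,\qquad\dd\psi=y\rho(u\,\dd y-v\,\dd x).
\]
Then $\zeta=2\psi/y^2$ equals $0$ on the cone and $1$ on the leading shock. If $v>0$, the vector $\mathbf X=(x,\varphi)^\top$ satisfies
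\begin{equation}\label{eq:dX}
\dd\mathbf X=\mathbf f\,\dd y-\frac y2\,\mathbf a\,\dd\zeta,\qquad
\mathbf a=\frac1{\rho v}\binom1u,\quad \mathbf f=\binom\xi{u\xi+v},\quad\xi=\xi(U,\zeta):=\frac{u-\zeta/\rho}v .
\end{equation}
For a conical flow, \eqref{eq:ode2} gives $\zeta=\rho m$, so that $\xi(U,\zeta)=x/y$ and $\dd\zeta/\dd\xi=-2\rho v$. We may thus regard $\bar U$ as a function of $\zeta\in[0,1]$. Set
\[
H(\zeta)=\frac{(\bar\rho\bar v)(0)}{(\bar\rho\bar v)(\zeta)},\qquad Z=\frac{\bar v}{\sqrt{\bar M^2-1}},
\]
and define $(\tau,z)\in\R\times[0,\ell]$ by $y=e^\tau H(\zeta)$ and $\dd\zeta=2\bar\rho\bar\Delta Z\,\dd z$, with $z=0$ on the cone. Then
\begin{equation}\label{eq:dX2}
\dd\mathbf X=e^\tau(F\,\dd\tau-A\,\dd z),\qquad F(U,z)=H\mathbf f,\quad A(U,z)=\bar\rho\bar\Delta Z\,(H\mathbf a-2H_\zeta\mathbf f).
\end{equation}
This form is closed exactly when $\partial_\tau A+\partial_zF+A=0$. By \eqref{eq:RH}, the shock conditions become $F_1=F_2$ at $z=\ell$. Finally, let
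\[
L_0=\begin{pmatrix}1&0\\-\bar u&1\end{pmatrix},\qquad
L=\frac1{2\sqrt Z}\begin{pmatrix}-Z&1\\Z&1\end{pmatrix}L_0,\qquad B=L_zL^{-1},\qquad\Lambda=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
and
\[
w=L\big(A(U,z)-A(\bar U,z)\big),\qquad f=L\big(F(U,z)-F(\bar U,z)\big).
\]

\begin{lemma}\label{lem:struct}
The map $U\mapsto w$ is invertible near $\bar U(z)$, and the problem takes the form
\begin{equation}\label{eq:strip}
\left\{\begin{aligned}
&\partial_\tau w+\partial_zf(w,z)=B(z)f(w,z)-w,&&0<z<\ell,\\
&\mathsf b(w)=g(\tau),&&z=0,\\
&f_1=\kappa_1f_2,&&z=\ell .
\end{aligned}\right.
\end{equation}
Here $\mathsf b=p-p_0$ for the inverse problem, $\mathsf b=v/u-b_0$ for the direct problem, and $g$ is the corresponding datum as a function of $\tau$. Moreover:
\begin{itemize}
\item[(a)] $f(0,z)=0$ and $D_wf(0,z)=\Lambda$.
\item[(b)] Both diagonal entries of $B\Lambda$ equal $-\frac12$, and $P\cdot\Lambda BP\le0$ for all $P\in\R^2$.
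\item[(c)] $|\kappa_1|<1$. At $w=0$, $\dd\mathsf b$ is a nonzero multiple of $\dd(f_2-\kappa_0f_1)$, where $|\kappa_0|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the bars and denote by a dot a variation at the background with $\zeta$ fixed. Put $n=\xi\dot u+\dot v$ and $\varsigma=\xi+mv/c^2$. Then $L_0\dot{\mathbf f}=(\dot\xi,n)^\top$, and \eqref{eq:bern} gives $\dot\rho=-\rho(m\dot u+vn)/c^2$. Varying $\rho(u-\xi v)=\zeta$ and $\rho v$, we find
\[
\Delta\dot u=v\dot\xi+\varsigma n,\qquad \frac{(\rho v)^{\textstyle\cdot}}\rho=\Big(1-\frac{v^2}{c^2}\Big)n-\varsigma\dot u .
\]
In particular, $\dot U\mapsto\dot{\mathbf f}$ is invertible. Since $\varsigma^2-\Delta(1-v^2/c^2)=M^2-1$,
\[
L_0\dot{\mathbf a}=\frac1{\rho v\Delta}\begin{pmatrix}\varsigma&v/Z^2\\v&\varsigma\end{pmatrix}L_0\dot{\mathbf f}.
\]
By \eqref{eq:ode}--\eqref{eq:ode2}, $\dd(\rho v)/\dd\xi=\rho v\varsigma/\Delta$, so that $2H_\zeta/H=\varsigma/(\rho v\Delta)$. The diagonal terms therefore cancel in $\dot A$:
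\[
L_0\dot A=\begin{pmatrix}0&1/Z\\Z&0\end{pmatrix}L_0\dot F,\qquad\text{that is,}\qquad L\dot F=\Lambda L\dot A .
\]
This proves the invertibility and (a). Next, $\dd u/\dd z=Z$. With $k=Z_z/Z$ we obtain
\[
B=\frac12\begin{pmatrix}1&-1-k\\1-k&-1\end{pmatrix},\qquad P\cdot\Lambda BP=-\tfrac12(P_1-P_2)^2,
\]
which gives (b). At $z=\ell$, the condition $F_1=F_2$ says that $f$ is parallel to $L(1,1)^\top$. Hence
\[
\kappa_1=\frac{1-u-Z}{1-u+Z}\in(-1,1).
\]
At $z=0$ we have $\xi=u/v$ and $vn=U\cdot\dot U=-\dot p/\rho$. Since $\dot f_2+\dot f_1$ and $\dot f_2-\dot f_1$ are nonzero multiples of $n$ and $\dot\xi$ respectively, (c) follows.
\end{proof}

With $z$ frozen, $\partial_\tau w+\partial_zf=0$ is the planar potential flow system in the variables $y$ and stream function, followed by a linear change of the independent variables. Such transformations preserve wave curves, genuine nonlinearity, and the Lax condition; see \cite{Wag}. Since $\bar\Delta>0$, the rays lie inside the downstream Mach cone, so $\tau$ increases downstream. Thus both fields are genuinely nonlinear, and the compressive shocks are the Lax shocks. Changing the signs of the rows of $L$ does not affect (a)--(c). We may therefore assume that the $i$-th eigenvalue increases with $w_i$.

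An \emph{entropy solution} of \eqref{eq:strip} is a weak solution with the following properties: it is continuous in $\tau$ with values in $L^1$; the norm $\|w(\tau)\|_{BV}=\|w(\tau)\|_{L^\infty}+\TV w(\tau)$ is bounded; almost all its jumps are Lax shocks; and the boundary conditions hold for a.e.\ $\tau$. All states will lie in a small ball around $0$.

A strictly hyperbolic $2\times2$ system has a strictly convex entropy near each state \cite{Lax}. The frozen systems differ by linear changes of variables, so the entropy pair $(\mathcal E,\mathcal Q)(w,z)$ can be taken smooth in $z$, locally in $z$. For a BV weak solution, the Lax condition is then equivalent to
\begin{equation}\label{eq:entropy}
\partial_\tau\mathcal E+\partial_z\mathcal Q\le C\qquad\text{in the sense of distributions.}
\end{equation}

\begin{lemma}\label{lem:equiv}
There is $\delta'\in(0,\frac12)$ such that the following holds for small $\epsilon$. Call a graph $\tau=\Theta(z)$ \emph{admissible} if $|\Theta'|\le1-\delta'$.
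\begin{itemize}
\item[(a)] An entropy solution $(b,\chi,U)$ with $\mathcal D\le\epsilon$ defines an entropy solution $w$ on $\R\times(0,\ell)$ with $\|w(\tau)\|_{BV}\le C\epsilon$.
\item[(b)] An entropy solution $w$ on $\R\times(0,\ell)$ whose traces on admissible graphs have BV norm at most $\epsilon$ defines an entropy solution $(b,\chi,U)$ with $\mathcal D\le C\epsilon$, through
\begin{equation}\label{eq:X}
\mathbf X(\tau,z)=\int_{-\infty}^\tau e^tF(U(t,z),z)\,\dd t .
\end{equation}
\end{itemize}
The two constructions are inverse to each other.
\end{lemma}

\begin{proof}
In (a), $\psi_x=-y\rho v<0$, so $(y,\zeta)$ maps the layer bijectively onto $(0,\infty)\times(0,1)$. Moreover, $\nabla(\psi-\bar\psi)=O(\epsilon y)$ and $\psi-\bar\psi=O(\epsilon y^2)$. In (b), the function \eqref{eq:X} satisfies \eqref{eq:dX2}. Hence $\partial x/\partial\zeta<0$ at fixed $y$, and $e^{-\tau}(\mathbf X-\bar{\mathbf X})=O(\epsilon)$ in $W^{1,\infty}$.

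In both cases, the map between $(\log y,x/y)$ and $(\tau,z)$ is bi-Lipschitz and differs from the background map by $O(\epsilon)$ in $W^{1,\infty}$. Both systems of equations state that \eqref{eq:dX} holds almost everywhere for locally Lipschitz potentials, so they are equivalent. The line $z=0$ is a streamline, and \eqref{eq:RH} holds on $z=\ell$ with $\xi=\dd x/\dd y$.

By Lemma \ref{lem:struct}(a), the background Mach lines are $\dd z=\pm\dd\tau$. Thus $\delta$-space-like arcs lie on admissible graphs, and the lines $\tau={\rm const}$ are $\delta$-space-like. Finally, $\bar U(x/y)-\bar U(z)=O(\epsilon)$ in $W^{1,\infty}$, so the bounds on the variation carry over.
\end{proof}

\begin{proposition}\label{prop:back}
The set $\{\xi_s:p_c<p_{\rm s}\}$ is an interval $(\xi_*,\xi_\infty)$. The function $p_c$ maps it diffeomorphically onto $(p_\infty,p_{\rm s})$, and the cone slope maps it diffeomorphically onto an interval $(0,b_{\rm s})$.
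\end{proposition}

\begin{proof}
Fix a point of this set and use it as the background. Nearby conical flows are steady solutions of \eqref{eq:strip}. The derivative $e(z)$ of their fluxes $f$ with respect to $\xi_s$ satisfies $e'=(B-\Lambda)e$, so that $(e\cdot\Lambda e)'\le0$. At $z=\ell$ we have $F_1=H\xi_s$, so $e\ne0$ and $e\cdot\Lambda e=(1-\kappa_1^2)e_2^2>0$ there. Hence $|e_2|>|e_1|$ at $z=0$. By Lemma \ref{lem:struct}(c), both $p_c$ and the slope have nonzero derivatives.

By Rolle's theorem, no component of the set can have $p_c=p_{\rm s}$ at both ends. The limits in Lemma \ref{lem:cone} now give the result.
\end{proof}

\section{Approximate Solutions and the Glimm-Type Functional}\label{sec:approx}

In \S\ref{sec:approx}--\S\ref{sec:conv}, $g$ is a given right-continuous function. For functions of $\tau$, the norms $[\,\cdot\,]$ and $\|\cdot\|_*$ are taken in the variable $e^\tau$.

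For frozen $z$, which we omit from the notation, let $\lambda_i(w,\hat w)$ and $r_i(w,\hat w)$ be the eigenvalues and eigenvectors of $\int_0^1D_wf(w+t(\hat w-w),z)\,\dd t$. We normalize the $i$-th component of $r_i$ to be one. These quantities are symmetric in $(w,\hat w)$. Let $S_i(\sigma)w$ and $\Psi_i(\sigma)w$ be the Hugoniot curve and the Lax wave curve, parametrized by the increment $\sigma$ of $w_i$. Shocks have $\sigma<0$, and $|\Psi_i(\sigma)w-S_i(\sigma)w|\le C\sigma_+^2$.

Small Riemann problems are solvable in the interior. By Lemma \ref{lem:struct}(c), they are also solvable at $z=0$ by a $2$-wave and at $z=\ell$ by a $1$-wave. The strength of that wave is bounded by a multiple of the error in the boundary condition. Put
\[
G(w,z)=Bf-w-f_z,\qquad\text{so that}\qquad G(0,z)=0,\quad D_wG(0,z)=B\Lambda-I .
\]

We use a variant of front tracking \cite{Bre} with a fractional step for the source. Let $h>0$ and $\tau_n=\tau_0+nh$. Given data $w_0$ at $\tau_0$, let $w^h(\tau_0)$ be a step function obtained by sampling $w_0$ on a partition of mesh at most $h$. Suppose that the step function $w^h(\tau_n)$ is known.

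\smallskip
1. At $\tau_n$, solve all interior and boundary Riemann problems, with boundary value $g(\tau_n)$. Split the rarefactions into fronts of strength at most $h$. Each front has a family $i$, a jump vector $J$, and a strength $\sigma=J_i$.

2. For $\tau_n<\tau<\tau_{n+1}$, the fronts move along segments and keep their jump vectors. Fronts of different families cross. Fronts of the same family merge when they meet, and their jumps are added. Fronts that reach the boundary leave the strip. Initially and after each meeting, a front is given the speed $\lambda_i(w^-,w^+)$ up to an error at most $h$, chosen to avoid multiple meetings. The two families move in opposite directions, so there are finitely many meetings. Call the resulting piecewise constant function $w^\flat$.

3. With $G_n(z)=G(w^h(\tau_n,z),h\lfloor z/h\rfloor)$, set
\[
w^h(\tau)=w^\flat(\tau)+(\tau-\tau_n)G_n\qquad\text{for }\tau_n\le\tau\le\tau_{n+1}.
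\]

Thus $w^h$ is continuous in $\tau$ with values in $L^1$. We regard the stationary jumps produced by $G_n$ as fronts of strength zero. The \emph{residual} of a front of $w^h$ with speed $\dot z$ is
\begin{equation}\label{eq:res}
\mathfrak r=|w^+-S_i(\sigma)w^-|+|\sigma|\,\big|\dot z-\lambda_i(w^-,S_i(\sigma)w^-)\big|+\sigma_+^2 .
\end{equation}
Let $\mathcal R(\tau)$ be the sum of these residuals, of $\|G_n-G(w^h(\tau),\cdot)\|_{L^1}$, and of the absolute errors in the two boundary conditions. Let $V(\tau)=\sum|\sigma|$. Let $\mathcal C_n$ be the strength \emph{created} at $\tau_{n+1}$, that is, the sum over all points and both families of the absolute change of strength when the Riemann problems are solved.

\begin{proposition}\label{prop:glimm}
For each $T\ge1$ there are $\epsilon_T,C_T>0$ such that, if $\epsilon:=\|w_0\|_{BV}+[g]\le\epsilon_T$ and $h$ is small, then $w^h$ is defined on $[\tau_0,\tau_0+T]$ and has the following properties.
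\begin{itemize}
\item[(a)] The quantities $\|w^h(\tau)\|_{BV}$, $V(\tau)$, $\sum_n\mathcal C_n$, and the Lipschitz constant of $\tau\mapsto w^h(\tau)\in L^1$ are at most $C_T\epsilon$.
\item[(b)] $\int\mathcal R\,\dd\tau\le C_Th$.
\item[(c)] The variation of $w^h$ along almost every translate of an admissible graph is at most $C_T\epsilon$.
\item[(d)] Suppose that $w_0$ satisfies the boundary conditions at $\tau_0$. Let $\mathcal J$ be an open interval whose ends belong to the initial partition. Let $\mathcal J(\tau)$ be obtained by moving those ends that differ from $0$ and $\ell$ inward with speed $2$. Then
\[
\limsup_{h\to0}\TV\{w^h(\tau);\mathcal J(\tau)\}\le C_T\big(\TV\{w_0;\mathcal J\}+\TV\{g;(\tau_0,\tau]\}+\tau-\tau_0\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Two fronts \emph{approach} if a $2$-front lies to the left of a $1$-front, or if they belong to the same family and one of them has $\sigma<0$. Let $Q=\sum|\sigma\sigma'|$ over the approaching pairs. In the $n$-th step, let $I_n$ be the sum of $|\sigma\sigma'|$ over the meetings of approaching fronts, and let $O_n$ be the total strength that leaves the strip. Within the step, $V$ does not increase and $Q$ decreases by at least $I_n$. Write $V_n=V(\tau_n+)$ and $g_n=\TV\{g;(\tau_n,\tau_{n+1}]\}$.

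\emph{Step 1: errors within a step.} The \emph{defect} of a front of $w^\flat$ is $\mathfrak d=|w^+-\Psi_i(\sigma)w^-|$. It vanishes at $\tau_n$, and between meetings it grows at a rate at most $C|\sigma|$. At a meeting, the old defects are passed on, and a new defect of size at most
\[
C\big(|\sigma\sigma'|+|\sigma|\mathfrak d'+|\sigma'|\mathfrak d\big)
\]
is produced. The first term is absent when two rarefactions merge.

A given portion of defect is afterwards carried by a single front. The fronts it meets descend from disjoint sets of initial fronts, so their total strength is at most $V_n$. The total defect $D_n$ produced in the step therefore satisfies $D_n\le C(I_n+hV_n+V_nD_n)$. For small $V_n$ this gives
\begin{equation}\label{eq:D}
D_n\le C(I_n+hV_n).
\end{equation}
When two rarefactions meet, genuine nonlinearity gives $\nu(\sigma+\sigma')\le C(h+\mathfrak d+\mathfrak d')$. Merging with a shock only reduces $\sigma$. Hence every front satisfies
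\begin{equation}\label{eq:rare}
\sigma_+\le C(h+D_n).
\end{equation}

\emph{Step 2: the Glimm-type functional.} Give a $1$-front at $z$ the weight $\varpi=1+K_0(\ell-z)$ and a $2$-front the weight $\varpi=1+K_0z$. Set
\[
\Upsilon_n=\Big(\sum\varpi|\sigma|+K_1Q+\|w^h\|_{L^1}\Big)\Big|_{\tau=\tau_n+}.
\]
Then $\|w^h(\tau_n)\|_{BV}+\|G_n\|_{BV}\le C\Upsilon_n$. The Riemann solvers are Lipschitz, so \eqref{eq:D} yields
\[
\mathcal C_n\le C_*O_n+C(I_n+h\Upsilon_n+g_n),
\]
with $C_*$ independent of $K_0$ and $K_1$. The term $C_*O_n$ concerns only waves born at the boundary, which have weight one. Fronts that leave have weight $1+K_0\ell$. Splitting a rarefaction does not change $Q$. Therefore
\begin{align*}
\Upsilon_{n+1}-\Upsilon_n\le{}&-(1+K_0\ell-C_*)O_n-K_1I_n\\
&+C(1+K_0)(I_n+h\Upsilon_n+g_n)+CK_1(V_n+\mathcal C_n)\mathcal C_n .
\end{align*}
Choose first $K_0$ and then $K_1$ large. As long as $\Upsilon_n$ and $g_n$ are small,
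\[
\Upsilon_{n+1}+I_n+O_n\le(1+Ch)\Upsilon_n+Cg_n .
\]
Since $\Upsilon_0\le C\epsilon$, induction gives $\sup_n\Upsilon_n+\sum_n(I_n+O_n+D_n+\mathcal C_n)\le C_T\epsilon$. This proves (a).

\emph{Step 3.} By \eqref{eq:D}--\eqref{eq:rare}, $\mathcal R\le C(h+D_n+O_n+g_n)$ in the $n$-th step, which gives (b).

Fronts cross an admissible graph only from its past to its future. The total strength that crosses it is thus at most $V_0+\sum\mathcal C_n$, and the total defect at most $\sum D_n$. The terms $(\tau-\tau_n)G_n$ contribute at most $\sum h\TV G_n+\ell\max_n\|G_n\|_{L^\infty}$ to the variation. This proves (c).

For (d), no front enters $\mathcal J(\tau)$ through a moving end. We can therefore repeat Steps 1--2 with all sums restricted to $\mathcal J(\tau)$. We omit the $L^1$ norm from $\Upsilon_n$ and use $|w^h|\le1$ instead, which adds $Ch$ at each step. The initial boundary waves tend to zero with $h$, and (d) follows.
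\end{proof}

\section{A Weighted $L^1$ Functional and Stability Estimates}\label{sec:L1}

The constant $C_T$ grows with $T$. The constants in the next estimate do not. For a function $\phi$ on $[0,\ell]$, write $\tr(\phi)=|\phi(0+)|+|\phi(\ell-)|$ and $\|\phi\|=\|\phi\|_{L^1}$.

\begin{proposition}\label{prop:L1}
There are $\epsilon_*,C_0>0$ and $\alpha_0\in(1,\frac32)$ with the following property. Let $w$ and $\tilde w$ be approximate solutions, with arbitrary meshes and starting times, both defined on $[\tau_0,\tau]$. Suppose that the quantities in Proposition {\rm\ref{prop:glimm}(a)} are at most $\epsilon_*$ for both. Then $d=\tilde w-w$ satisfies
\begin{equation}\label{eq:L1}
e^{\alpha_0\tau}\|d(\tau)\|+\int_{\tau_0}^\tau e^{\alpha_0t}\,\tr(d)\,\dd t\le C_0\Big(e^{\alpha_0\tau_0}\|d(\tau_0)\|+\int_{\tau_0}^\tau e^{\alpha_0t}\mathcal S\,\dd t\Big),
\end{equation}
where $\mathcal S=|g-\tilde g|+\mathcal R+\tilde{\mathcal R}$.
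\end{proposition}

The rest of this section is the proof. We write $\epsilon=\epsilon_*$ and
\[
\mathcal Z=\mathcal S+\epsilon\big(\|d\|+\tr(d)\big).
\]

\subsection{The primitive and its energy}
For a vector function $P$ on $[0,\ell]$, let $\mathcal BP=\big((P_2-\kappa_0P_1)(0),\,(P_1-\kappa_1P_2)(\ell)\big)$. Suppose that $P_z=BP$ and $\mathcal BP=0$. Then $P\cdot\Lambda P$ is nonincreasing, vanishes at $0$, and equals $(1-\kappa_1^2)P_2^2$ at $\ell$. Hence $P=0$. Consequently, the inhomogeneous boundary value problem is uniquely solvable, and
\begin{equation}\label{eq:bvp}
\|P\|_{L^\infty}\le C\big(\|P_z-BP\|_{\mathcal M}+|\mathcal BP|\big),
\end{equation}
where $\|\cdot\|_{\mathcal M}$ is the total mass of a measure. Define $P(\tau,\cdot)$ by
\[
P_z=BP+d,\qquad\mathcal BP=0 .
\]
It is Lipschitz in $(\tau,z)$, and $\|P\|_{L^\infty}\le C\|d\|$.

Let $\phi=f(\tilde w,z)-f(w,z)=\Lambda d+O(\epsilon|d|)$. By the definition of the residuals and Lemma \ref{lem:struct}(c),
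\begin{equation}\label{eq:phi}
\|d_\tau+\phi_z-B\phi+d\|_{\mathcal M}\le C\mathcal S,\qquad|\mathcal B\phi|+|\mathcal B(\Lambda d)|\le C\mathcal Z .
\end{equation}
Applying \eqref{eq:bvp} to $P_\tau+P+\phi$, we obtain
\begin{equation}\label{eq:Pt}
P_\tau=-P-\Lambda d+\mathsf r,\qquad\|\mathsf r\|\le C\mathcal Z .
\end{equation}

Let $k_0=1+2\max|B|$, and put
\[
\omega_1=1+\eta e^{k_0z},\qquad\omega_2=1-\eta e^{k_0z},\qquad E=\int_0^\ell(\omega_1P_1^2+\omega_2P_2^2)\,\dd z .
\]
We fix $\eta>0$ so small that $\frac12\le\omega_i\le\frac32$ and $|\kappa_1|\omega_1(\ell)<\omega_2(\ell)$. Let $\alpha_1=1+\eta/3$.

\begin{lemma}\label{lem:E}
$E'\le-2\alpha_1E-\nu\,\tr(P)^2+C\|d\|\mathcal Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pt}, $P_\tau+\Lambda P_z=(\Lambda B-I)P+\mathsf r$. Multiply by $2(I-\eta e^{k_0z}\Lambda)P$ and integrate. Apart from $-2E$ and the term containing $\mathsf r$, the interior terms have the density
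\[
2P\cdot\Lambda BP-\eta e^{k_0z}\big(k_0|P|^2+2P\cdot BP\big)\le-\eta|P|^2 .
\]
The boundary terms are $-\eta|P(0)|^2-(\omega_2-\kappa_1^2\omega_1)P_2^2\big|_{z=\ell}$.
\end{proof}

\subsection{The corrected functional}
By Lemma \ref{lem:struct}(b), the matrix $B\Lambda+\frac12I$ has zero diagonal. Hence there is a smooth off-diagonal matrix $N(z)$ such that
\begin{equation}\label{eq:N}
\Lambda N-N\Lambda=B\Lambda+\tfrac12I .
\end{equation}
We compare $w$ with $\hat w=\tilde w-NP$. The function $\hat w$ has the same fronts as $\tilde w$, and their residuals \eqref{eq:res} change by at most $C|\sigma|\,\|P\|_{L^\infty}$. Thus the residuals of all fronts of $w$ and $\hat w$ add up to at most $C\mathcal Z$. Write
\[
\hat w-w=\sum_iq_i\,r_i(w,\hat w),\qquad\lambda_i=\lambda_i(w,\hat w),\qquad\Phi=\sum_i\int_0^\ell\omega_iW_i|q_i|\,\dd z .
\]
Here $W_i(z)=1+K_2\sum|\sigma|$, where the sum is taken over the following fronts:
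\begin{itemize}
\item the fronts of $w$ and $\hat w$ of the other family that lie to the left of $z$ if $i=1$, and to the right of $z$ if $i=2$;
\item if $q_i(z)\ge0$, the $i$-fronts of $\hat w$ to the left of $z$ and the $i$-fronts of $w$ to the right of $z$;
\item if $q_i(z)<0$, the $i$-fronts of $w$ to the left of $z$ and the $i$-fronts of $\hat w$ to the right of $z$.
\end{itemize}
We take $\epsilon$ small after $K_2$ is chosen. In particular, $K_2\epsilon\le1$ and $1\le W_i\le2$.

\begin{lemma}\label{lem:front}
If $K_2$ is large enough, then at each front of $w$ or $\hat w$, with speed $\dot z$ and residual $\mathfrak r$,
\[
\sum_i\omega_iY_i\le C\mathfrak r,\qquad\text{where}\quad Y_i=W_i^+|q_i^+|(\lambda_i^+-\dot z)-W_i^-|q_i^-|(\lambda_i^--\dot z).
\]
\end{lemma}

\begin{proof}
The argument follows \cite{BLY,HL}, and its constants do not depend on $K_2$. By symmetry, consider a front of $\hat w$. Let $k$ be its family and $j$ the other one. Replacing $\hat w^+$ by $S_k(\sigma)\hat w^-$, and then $\dot z$ by the Rankine--Hugoniot speed, changes $Y_i$ by $O(\mathfrak r)$. We make these replacements.

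Put $\beta_i^\pm=(\lambda_i^\pm-\dot z)q_i^\pm$ and $\beta=|\beta_1^-|+|\beta_2^-|$. The vector
\[
\sum_i\beta_i^\pm r_i^\pm=f(\hat w^\pm)-f(w)-\dot z(\hat w^\pm-w)
\]
is the same on both sides of the front. Since $|r_i^+-r_i^-|\le C|\sigma|$,
\begin{equation}\label{eq:beta}
|\beta_i^+-\beta_i^-|\le C|\sigma|\beta,\qquad|q_j^\pm|\le C\beta .
\end{equation}
It suffices to show that, for $i=1,2$,
\begin{equation}\label{eq:claim}
Y_i\le-K_2|\sigma||\beta_i^-|+C|\sigma|\beta+C\sigma_+^2 .
\end{equation}

\emph{Case 1: $i=j$.} The two numbers $\lambda_j^\pm-\dot z$ have the same sign. If $q_j^+q_j^->0$, then $W_j$ drops by $K_2|\sigma|$ in the direction in which $j$-characteristics cross the front, and \eqref{eq:beta} gives \eqref{eq:claim}. Otherwise, $|\beta_j^+|+|\beta_j^-|=|\beta_j^+-\beta_j^-|\le C|\sigma|\beta$, which again gives \eqref{eq:claim}.

\emph{Case 2: $i=k$.} We have $\lambda_k^\pm-\dot z=\lambda_k(w,\hat w^\pm)-\lambda_k(\hat w^\mp,\hat w^\pm)$. By genuine nonlinearity and \eqref{eq:beta},
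\begin{equation}\label{eq:gnl}
\beta_k^\pm=-a^\pm q_k^+q_k^-+O(|q_k^\pm|\beta),\qquad\nu\le a^\pm\le C .
\end{equation}
If $q_k^+q_k^->0$, then $W_k^+-W_k^-=K_2|\sigma|\operatorname{sgn}q_k^-$, so that $Y_k\le K_2|\sigma|\beta_k^-+C|\sigma|\beta$. By \eqref{eq:gnl}, $\beta_k^-\le-|\beta_k^-|+C\epsilon\beta$, and \eqref{eq:claim} follows.

Now let $q_k^+q_k^-\le0$. Since $q_k^+-q_k^-=\sigma(1+O(\epsilon))$, we have $|q_k^\pm|\le2|\sigma|$. If $\sigma<0$, then $q_k^+\le0\le q_k^-$, and \eqref{eq:gnl} gives
\[
Y_k=-W_k^+\beta_k^+-W_k^-\beta_k^-\le-|\beta_k^-|+C|\sigma|\beta .
\]
If $\sigma\ge0$, then $|\beta_k^\pm|\le C\sigma^2+C\sigma\beta$. As $K_2|\sigma|\le1$, \eqref{eq:claim} holds in both cases.
\end{proof}

\begin{lemma}\label{lem:Phi}
Except at finitely many times,
\[
\Phi'\le-\tfrac32\Phi-\nu\,\tr(d)+C\big(\sqrt E+\tr(P)+\mathcal Z\big).
\]
\end{lemma}

\begin{proof}
The derivative $\Phi'$ is the sum of three contributions: the front terms, the interior terms, and the boundary fluxes. By Lemma \ref{lem:front}, the front terms add up to at most $C\mathcal Z$. Coinciding fronts of $w$ and $\hat w$ are treated one after the other.

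The interior terms are the integrals of $\partial_\tau(\omega_iW_i|q_i|)+\partial_z(\lambda_i\omega_iW_i|q_i|)$ between the fronts. There $w_z=\tilde w_z=0$ and $|w_\tau|\le C\epsilon$. Moreover, by \eqref{eq:Pt},
\begin{align*}
d_\tau&=(B\Lambda-I)d+O_{L^1}(\mathcal Z),\\
(\partial_\tau+\Lambda\partial_z)(NP)&=(\Lambda N-N\Lambda)d+O_{L^1}(\|P\|+\mathcal Z).
\end{align*}
As a function of $(w,\hat w,z)$, the vector $q$ satisfies $D_{\hat w}q=I+O(\epsilon)$, $D_wq+D_{\hat w}q=O(|q|)$, and $q_z=O(\epsilon|q|)$. Between the fronts we also have $\lambda_i=(-1)^i+O(\epsilon)$ and $\partial_z\lambda_i=O(\epsilon)$. Finally, $q=d+O(|P|+\epsilon|d|)$. Hence \eqref{eq:N} gives
\[
\partial_\tau q_i+\partial_z(\lambda_iq_i)=-\tfrac32q_i+O_{L^1}(\|P\|+\mathcal Z).
\]
Between the fronts, $W_i|q_i|$ is a Lipschitz and positively homogeneous function of $q_i$ alone. Since $\lambda_i\omega_i'\le0$, the interior terms are at most $-\frac32\Phi+C(\sqrt E+\mathcal Z)$.

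Up to $O(\tr(P)+\mathcal Z)$, the boundary fluxes equal
\[
\big(\omega_2|d_2|-\omega_1|d_1|\big)\big|_{z=0}+\big(\omega_1|d_1|-\omega_2|d_2|\big)\big|_{z=\ell}.
\]
By \eqref{eq:phi}, $|d_2|=|d_1|+O(\mathcal Z)$ at $0$, and $|d_1|=|\kappa_1d_2|+O(\mathcal Z)$ at $\ell$. The choice of $\eta$ therefore bounds this expression by $-\nu\,\tr(d)+C\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:L1}}]
The quantity $\Phi+\sqrt E$ is comparable to $\|d\|$. For $K_3\ge1$, let $R=(\Phi^2+K_3^2E)^{1/2}$ and $\mathcal N=\Phi+R$. Where $R>0$, Lemmas \ref{lem:E} and \ref{lem:Phi} give
\[
\mathcal N'\le-\alpha_1\mathcal N-\nu\,\tr(d)+\frac{CR}{K_3}+\Big(C\tr(P)-\frac{\nu K_3^2\,\tr(P)^2}{2R}\Big)+CK_3^2\mathcal Z ,
\]
with $C$ independent of $K_3$. The bracket is at most $CR/K_3^2$. Fix $\alpha_0\in(1,\alpha_1)$, then take $K_3$ large, and then $\epsilon$ small. With new constants,
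\[
\mathcal N'\le-\alpha_0\mathcal N-\nu\,\tr(d)+C\mathcal S .
\]
This also holds almost everywhere on $\{R=0\}$, where $d=0$.

It remains to consider the jumps of $\mathcal N$. Since $q$ is continuous in $\tau$ with values in $L^1$, they come only from the weights $W_i$. These do not increase when fronts meet or leave. At a time step of either solution, they increase by at most $K_2\mathcal C_n$. All the jumps together therefore multiply $\mathcal N$ by at most $e^{2K_2\epsilon}\le e^2$. Integration gives \eqref{eq:L1}.
\end{proof}

\section{Convergence of the Approximate Solutions and Uniqueness}\label{sec:conv}

We use the following uniqueness theorem of DiPerna \cite{DiP}; see also \cite{BD}.
\begin{itemize}
\item[\bf(U)] Consider a homogeneous, strictly hyperbolic, genuinely nonlinear $2\times2$ system with a strictly convex entropy. Then a BV entropy solution with Riemann data and sufficiently small oscillation coincides with Lax's self-similar solution.
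\end{itemize}

\begin{theorem}\label{thm:strip}
There are $\epsilon_2>0$ and $\alpha\in(1,\frac32)$ such that, if $\|w_0\|_{BV}\le\epsilon_2$ and $[g]\le\epsilon_2$, then \eqref{eq:strip} has an entropy solution for $\tau\ge\tau_0$ with $w(\tau_0)=w_0$ and
\begin{equation}\label{eq:BV}
\|w(\tau)\|_{BV}\le C\big(e^{-(\tau-\tau_0)}\|w_0\|_{BV}+[g]\big).
\end{equation}
The same bound holds for its traces on admissible graphs with $\Theta(0)=\tau\ge\tau_0+\ell+1$. The difference $d$ of two such solutions satisfies
\begin{equation}\label{eq:stab}
e^{\alpha\tau}\|d(\tau)\|+\int_{\tau_0}^\tau e^{\alpha t}\,\tr(d)\,\dd t\le C\Big(e^{\alpha\tau_0}\|d(\tau_0)\|+\int_{\tau_0}^\tau e^{\alpha t}|g-\tilde g|\,\dd t\Big).
\end{equation}
Every entropy solution with the same data and $\sup_\tau\|w(\tau)\|_{BV}\le\epsilon_2$ coincides with this one. All these statements hold also for $\tau_0=-\infty$, with the initial data and the terms containing them omitted.
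\end{theorem}

\begin{proof}
\emph{Step 1: convergence.} Fix $T\ge1$. Let the data be so small that Propositions \ref{prop:glimm} and \ref{prop:L1} apply on $[\tau_0,\tau_0+T+1]$. By \eqref{eq:L1} and Proposition \ref{prop:glimm}(b), $w^h$ is Cauchy in $C_\tau(L^1)$, and its boundary traces are Cauchy in $L^1$. The limit $w$ does not depend on the choices made in the scheme.

At each front, both the error in the Rankine--Hugoniot conditions and the positive part of the entropy production are $O(\mathfrak r)$. Hence $w$ is a weak solution that satisfies \eqref{eq:entropy}. Test functions that do not vanish on the boundary show that the boundary fluxes of $w^h$ converge to those of $w$. Since $f(\cdot,z)$ is invertible, the traces of $w^h$ converge to those of $w$, so the boundary conditions hold.

The limits satisfy \eqref{eq:L1} with $\mathcal S=|g-\tilde g|$. Proposition \ref{prop:L1} allows different starting times, so restarting the construction from $w(t)$ reproduces $w$. We write $w(\tau)=\mathfrak S_{t,\tau}w(t)$.

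\emph{Step 2: a BV bound independent of $T$.} Comparison with the zero solution gives
\[
\|w(\tau)\|\le C\mathcal M(\tau),\qquad\mathcal M(\tau):=e^{-\alpha_0(\tau-\tau_0)}\|w_0\|_{BV}+[g].
\]
The equation is autonomous, so we may also compare $w$ with $w(\cdot+k)$ for $0<k\le1$. By Proposition \ref{prop:glimm}(a) on a unit interval, $\|w(\tau_0+k)-w_0\|\le Ck\mathcal M(\tau_0)$. Thus $\|w(\tau+k)-w(\tau)\|\le Ck\mathcal M(\tau)$. Averaging the equation over $[\tau,\tau+k]$, we get
\begin{equation}\label{eq:avg}
\TV\Big\{\frac1k\int_\tau^{\tau+k}f(w(t),\cdot)\,\dd t\Big\}\le\frac{\|w(\tau+k)-w(\tau)\|}k+C\sup_{[\tau,\tau+k]}\|w\| .
\end{equation}
Let $k\to0$, and use the lower semicontinuity of the variation and the invertibility of $f$. This gives $\|w(\tau)\|_{BV}\le C'\mathcal M(\tau)$ on $[\tau_0,\tau_0+T]$, where $C'\ge C_0$ does not depend on $T$.

\emph{Step 3: iteration.} Fix $\alpha\in(1,\alpha_0)$, and then $T$ such that $C'e^{-\alpha_0T}\le\frac12e^{-\alpha T}$. Then
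\[
\|w(\tau_0+T)\|_{BV}\le\tfrac12e^{-\alpha T}\|w_0\|_{BV}+C'[g].
\]
For small $\epsilon_2$, the construction can therefore be repeated indefinitely, and \eqref{eq:BV} follows. Summing \eqref{eq:L1} over consecutive intervals of length $T$ gives \eqref{eq:stab}. For an admissible graph, restart at time $\Theta(0)-\ell-1$ and use Proposition \ref{prop:glimm}(c). The bound passes to the limit on almost every translate of the graph, and then to the one-sided traces by lower semicontinuity.

\emph{Step 4: uniqueness.} We adapt the argument of Bressan--De Lellis \cite{BD}. Let $w$ be any entropy solution with $\|w(\tau)\|_{BV}\le\epsilon_2$. By the equation, it is Lipschitz in $\tau$ with values in $L^1$. The flow $\mathfrak S$ is Lipschitz as well. Thus $t\mapsto\mathfrak S_{t,\tau}w(t)$ is Lipschitz, and it is constant provided that, for a.e.\ $t$,
\begin{equation}\label{eq:tangent}
\|w(t+k)-\tilde w(t+k)\|=o(k)\quad\text{as }k\to0+,\qquad\text{where }\tilde w(\tau)=\mathfrak S_{t,\tau}w(t).
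\end{equation}
Let $t$ be a Lebesgue point of $\TV w(\cdot)$ at which the boundary conditions hold. Given a small $\theta>0$, divide $(0,\ell)$ by finitely many points $z_m$ into open intervals $\mathcal J_m$ such that $|\mathcal J_m|+\TV\{w(t);\mathcal J_m\}\le\theta$.

Rescale $w$ and $\tilde w$ by the factor $k$ around $(t,z_m)$. The rescaled functions are precompact in $C([0,1];L^1_{\rm loc})$. By \eqref{eq:entropy}, their limits are entropy solutions of the system frozen at $z_m$, with the same Riemann data. By (U), both families converge to Lax's solution. Therefore
\begin{equation}\label{eq:cones}
\int_{|z-z_m|<2k}|w-\tilde w|(t+k,z)\,\dd z=o(k).
\end{equation}
It also follows that the variation of $w(t+k)$ on $\{|z-z_m|<2k\}$ is at least the jump of $w(t)$ at $z_m$, up to $o(1)$.

By lower semicontinuity, the variation of $w(t+k)$ on $\mathcal J_m(t+k)$ is likewise at least $\TV\{w(t);\mathcal J_m\}-o(1)$. On the other hand, $\TV w(t+k)\to\TV w(t)$ as $k\to0$ in a set $\mathcal A$ of density one at $0$. Hence all these lower bounds are asymptotic equalities along $\mathcal A$. For $\tilde w$ we use Proposition \ref{prop:glimm}(d). We conclude that, for small $k\in\mathcal A$, both solutions are within $C\theta$ of a constant $w_m$ on $\mathcal J_m(t+k)$.

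Let $\Lambda_m$ be the matrix $D_wf$ evaluated at $w_m$ and at a point of $\mathcal J_m$. On $\mathcal J_m(\tau)$, the difference $d=\tilde w-w$ solves $d_\tau+\Lambda_md_z=\mu_m$, where
\[
\sum_m\|\mu_m(t+k)\|_{\mathcal M}\le C(\theta+k)\quad\text{for small }k\in\mathcal A ,
\]
and this sum is bounded for all small $k$. Integrate the absolute values of the two characteristic components of $d$ over $\mathcal J_m(\tau)$. Nothing enters through the moving ends. At $z=0$ or $z=\ell$, the two solutions satisfy the same boundary condition. The entering component is thus bounded by a multiple of the leaving one, and it is absorbed by giving the latter a large weight.

Together with \eqref{eq:cones}, this yields $\|d(t+k)\|\le C\theta k+o(k)$. Since $\theta$ is arbitrary, \eqref{eq:tangent} follows.

\emph{Step 5: $\tau_0=-\infty$.} By \eqref{eq:stab}, the solutions with zero data at $\tau_0$ converge, together with their traces, as $\tau_0\to-\infty$. The limit is an entropy solution and inherits all the estimates. By Step 4, any entropy solution on $\R\times(0,\ell)$ with norm at most $\epsilon_2$ can be compared with them by \eqref{eq:stab} for every finite $\tau_0$. Letting $\tau_0\to-\infty$ proves uniqueness.
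\end{proof}

\section{Determination of the Cone and Asymptotic Behavior}\label{sec:main}

We now prove the Main Theorem and Theorem \ref{thm:direct}. Let $\mathsf g=p^b-p_0$ for the inverse problem and $\mathsf g=b'-b_0$ for the direct problem. The datum is a function of $x$. By \eqref{eq:X}, we must therefore solve \eqref{eq:strip} with
\begin{equation}\label{eq:fix}
g=\mathsf g\circ X,\qquad X(\tau)=\int_{-\infty}^\tau e^tF_1(U(t,0),0)\,\dd t .
\end{equation}
Fix $a>0$ such that $2a\le F_1(\bar U,z)\le1/(2a)$. Let $\mathcal X$ be the set of locally Lipschitz functions $X$ with $X(-\infty)=0$ and $a\le e^{-\tau}X'\le1/a$. It is complete for the metric $\operatorname{dist}(X,\tilde X)=\sup_\tau e^{-\tau}|X-\tilde X|$.

\begin{lemma}\label{lem:comp}
For $X,\tilde X\in\mathcal X$, the norms $[\phi\circ X]$ and $\|\phi\circ X\|_*$ are comparable to $[\phi]$ and $\|\phi\|_*$ respectively, and
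\[
\|\phi\circ X-\phi\circ\tilde X\|_*\le C[\phi]\operatorname{dist}(X,\tilde X).
\]
\end{lemma}

\begin{proof}
The first assertion follows by a change of variables. For a function of $\tau$, the norm $\|\cdot\|_*$ is equivalent to the supremum of its $L^1$ norms on unit intervals. Bound $|\phi(X(t))-\phi(\tilde X(t))|$ by the variation of $\phi$ between the two points. A given $x$ lies between them only for $t$ in a set of measure at most $C\operatorname{dist}(X,\tilde X)$. For $t\in[\tau,\tau+1]$, only points $x\in[ae^\tau,e^{\tau+1}/a]$ occur. Fubini's theorem gives the result.
\end{proof}

\subsection{Existence, uniqueness, and stability}
For $X\in\mathcal X$, let $w$ be the solution of Theorem \ref{thm:strip} with $\tau_0=-\infty$ and $g=\mathsf g\circ X$. Let $\mathcal TX$ be the integral in \eqref{eq:fix}. By \eqref{eq:BV}, $\mathcal T$ maps $\mathcal X$ into itself if $[\mathsf g]$ is small. By \eqref{eq:stab} and Lemma \ref{lem:comp}, for two data and two elements of $\mathcal X$,
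\begin{equation}\label{eq:contr}
\operatorname{dist}(\mathcal TX,\tilde{\mathcal T}\tilde X)+\|\tr(d)\|_*\le C\big(\|\mathsf g-\tilde{\mathsf g}\|_*+[\mathsf g]\operatorname{dist}(X,\tilde X)\big).
\end{equation}
Thus $\mathcal T$ is a contraction for small $\epsilon_0$. Its fixed point and Lemma \ref{lem:equiv}(b) give an entropy solution with $\mathcal D\le C[\mathsf g]$. In the direct problem, the resulting boundary starts at the vertex and has slope $b'(x)$, so it is the given cone.

Conversely, let $\epsilon_1$ be small and consider any solution with $\mathcal D\le\epsilon_1$. By Lemma \ref{lem:equiv}(a) and the uniqueness in Theorem \ref{thm:strip}, it yields a fixed point of $\mathcal T$. This proves uniqueness.

Apply \eqref{eq:stab} to $w$ and $w(\cdot+k)$, with $0<k\le1$. This gives
\begin{equation}\label{eq:shift}
\|w(\tau+k)-w(\tau)\|+\int_{\tau-1}^\tau\tr\big(w(t+k)-w(t)\big)\,\dd t\le Ck\int_{(-\infty,\tau+k]}e^{-\alpha(\tau-t)}|\dd g(t)| .
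\end{equation}
Hence the boundary traces of $w$ have variation at most $C[g]$ on unit intervals. Summing over integer $\tau$ shows that their variation on $\R$ is at most $C\,\TV g$.

The slopes $b'(X(\tau))$ and $\chi'(X_\ell(\tau))$, where $X_\ell=x(\cdot,\ell)\in\mathcal X$, are smooth functions of these traces. This proves \eqref{eq:main1}. At the fixed points, \eqref{eq:contr} and \eqref{eq:X} bound $\operatorname{dist}(X,\tilde X)$, $\operatorname{dist}(X_\ell,\tilde X_\ell)$, and $\|\tr(d)\|_*$ by $C\|\mathsf g-\tilde{\mathsf g}\|_*$. Lemma \ref{lem:comp} then gives \eqref{eq:main2}. In the direct problem, the same argument applies to $p^b(X(\tau))$.

\subsection{Asymptotic behavior}
Let $\TV\mathsf g<\infty$. By Proposition \ref{prop:back}, the limiting datum determines a conical flow $\bar U_{p_1}$. It corresponds to a small steady solution $w_1(z)$ of \eqref{eq:strip} with boundary value $g(\infty)$. Put
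\[
\mathcal V(\tau)=\int_\R\min\{1,e^{-\alpha(\tau-t)}\}\,|\dd g(t)| .
\]
By \eqref{eq:stab}, $\|w(\tau)-w_1\|\le C\mathcal V(\tau)$. By \eqref{eq:shift}, $\|w(\tau+k)-w(\tau)\|\le Ck\mathcal V(\tau)$. Arguing as in \eqref{eq:avg} with $f(w,\cdot)-f(w_1,\cdot)$, we obtain
\[
\|w(\tau)-w_1\|_{L^\infty}\le C\mathcal V(\tau).
\]
Let $\mathbf X_1$ be the function \eqref{eq:X} for $w_1$. Since $\alpha>1$,
\[
e^{-\tau}|\mathbf X-\mathbf X_1|\le C\int_{-\infty}^\tau e^{t-\tau}\mathcal V(t)\,\dd t\le C\int_\R\min\{1,e^{t-\tau}\}\,|\dd g(t)| .
\]
The two solutions have the same $y$ at each $(\tau,z)$, and both $x$ and $y$ are comparable to $e^\tau$ in the layer. The last two estimates therefore give \eqref{eq:main3}. This completes the proof of Theorem \ref{thm:direct}.

Suppose now that $p^b=p_1$ for large $x$. Then $\mathcal V=O(e^{-\alpha\tau})$. By \eqref{eq:dX2}, $\mathbf X-\mathbf X_1$ converges to a constant vector at the rate $e^{(1-\alpha)\tau}$. Since $\varphi=x$ on both shocks, this vector has the form $(x_*,x_*)^\top$. This proves \eqref{eq:main4}.

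Let $U_c=(u_c,v_c)$ be the velocity on the limiting cone. For the conical flow, $\varphi-u_cx-v_cy$ vanishes at $z=0$. Taking the limit of the same expression along $\Gamma$, we find
\[
(1-u_c)\,x_*=\int_\Gamma\big(|U|-U_c\cdot\mathbf t\big)\,\dd\mathcal H^1,
\]
where $\mathbf t$ is the unit tangent. If $p^b\le p_1$, then $|U|\ge|U_c|$ on $\Gamma$, with strict inequality where $p^b<p_1$. Since $u_c<1$, we conclude that $x_*>0$. Finally, $\bar U_{p_1}'\ne0$ by \eqref{eq:ode}, so \eqref{eq:main4} shows that $|U-\bar U_{p_1}(x/y)|$ is exactly of order $x^{-1}$. The Main Theorem is proved.\qed

\section{Pressure Distributions of Large Total Variation}\label{sec:large}

\begin{proof}[Proof of Theorem {\rm\ref{thm:large}}]
By Proposition \ref{prop:back}, the background depends smoothly on its pressure $\pi\in\mathcal K$. The constants in the construction, including $a$, can therefore be chosen uniformly in $\pi$. The variables $(y,\zeta)$ do not depend on the background, and $\tau=\log y$ on the cone for every background. We may assume $\epsilon>0$.

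Let $\pi_0=p^b(0+)$, and choose $x_0$ such that $|p^b-\pi_0|\le\epsilon$ on $(0,x_0]$. Apply the Main Theorem to $p^b(\min\{x,x_0\})$, and choose $t_0$ with $X(t_0)<x_0$. For $T\ge\ell+1$, to be fixed below, let $t_n=t_0+nT$. We construct inductively pressures $\pi_n$ with $|\pi_n-p^b(X(t_n))|\le\epsilon$, and the solution up to the curves
\[
\Sigma_n=\{y=e^{t_n}H_{\pi_n}(\zeta)\}.
\]
Let $a_n$ be the BV norm of the trace of $w$ on $\Sigma_n$, computed with the background $\pi_n$. Then $a_0\le C\epsilon$.

Given the solution up to $\Sigma_n$, extend $p^b$ by constants outside $[X(t_n),e^{t_{n+1}}/a]$. The resulting function satisfies $[p^b-\pi_n]\le CT\epsilon$. Repeat the contraction argument of \S\ref{sec:main} with the background $\pi_n$, with the trace on $\Sigma_n$ as initial data, and with $X$ prescribed for $\tau\le t_n$. This continues the solution, provided that $a_n$ and $T\epsilon$ are small. The traces on the two sides of $\Sigma_n$ agree, so the two pieces form an entropy solution.

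Put $\pi_{n+1}=p^b(X(t_{n+1}))$, so that $|\pi_{n+1}-\pi_n|\le CT\epsilon$. In the coordinates of $\pi_n$, the curve $\Sigma_{n+1}$ is a graph of slope $O(T\epsilon)$, and hence is admissible. The two backgrounds differ by $O(T\epsilon)$ in $C^1$. Theorem \ref{thm:strip} therefore gives
\[
a_{n+1}\le Ce^{-T}a_n+CT\epsilon ,
\]
with $C$ independent of $T$. Fix $T$ such that $Ce^{-T}\le\frac12$, and then take $\epsilon_{\mathcal K}$ small. It follows that $a_n\le C\epsilon$ for all $n$, and the construction continues indefinitely.

As in Lemma \ref{lem:equiv}, relation \eqref{eq:dX} defines the solution in the physical plane. The bound on the slopes follows from \eqref{eq:BV} at $z=0$ and $z=\ell$.
\end{proof}

\end{document}
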